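\documentclass[aps,prl,reprint]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{\textbf{A Weak Pressure Head Ends Winner-Take-All Growth under Stretched-Exponential Aging}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Precipitate membranes fail preferentially where they are young, with an age bias $\exp(-kt^\beta)$. Simulations based on this law leave one growing filament, whereas experiments sustain several. We derive rigorous results for a planar lattice model of this growth. Aging alone selects a single conduit for every $\beta>0$, even in the presence of bounded curvature or depletion effects. The response to a pressure head along the conduits changes sharply at $\beta=1$. Exponential aging tolerates a finite head, but for $0<\beta<1$ an arbitrarily weak head limits the conduit length to order $n^{(1+\beta)/2}$ at area $n$. For $\beta<1/2$, which includes all measured values, the number of conduits sharing the lead grows at least as $n^{1/2-\beta}$. Without a head, the mean age of failing material can diverge as $\beta\to0$ only if $k\beta\le2$, which excludes the measured value of 2.8.
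\end{abstract}

\maketitle

Many driven materials make room for new matter by breaking and healing. If the healed material toughens with time, each failure influences where the next one occurs, and the shape of the growing object records this history. Aging and memory are well documented in disordered solids \cite{Cipelletti2005,Keim2019}, but less is known about which features of an aging law control shape at large scales. A basic question is whether growth ends up in one zone or remains shared among many.

Chemical gardens pose this question in a simple setting \cite{Barge2015}. A metal salt solution injected into silicate solution is enclosed by a precipitate membrane that must rupture repeatedly to admit more liquid. In Hele-Shaw cells, the patterns range from compact shapes to winding filaments \cite{Haudin2014}, several of which commonly advance at once. Wagatsuma et al.\ found their number to be nearly proportional to the injection rate and explained this trend with a continuum model of a solidifying boundary \cite{Wagatsuma2017}.

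Batista et al.\ showed with a cellular automaton that filaments arise if fresh precipitate fails more readily than old precipitate \cite{Batista2023}. Morris and Steinbock then measured this bias \cite{Morris2026}. They found a breach probability proportional to $\exp(-kt^\beta)$ at age $t$. As the silicate concentration $c$ rises, $\beta$ falls from about 0.4 to 0.1 while $k\beta\approx2.8$, and the law extrapolates to a power law at a concentration $c^*$. Their simulations, however, leave only one active filament. They proposed four possible remedies for this winner-take-all behavior: a refractory period, curvature, reactant depletion, and the pressure head along the conduits.

Related theory does not decide among these options. Cluster growth with memory was introduced by Marsili and Vendruscolo \cite{Marsili1997}. For trees without spatial constraints, Dorogovtsev et al.\ showed that attachment in proportion to $t^{-\alpha}$ gives chain-like structures for $\alpha>2$ \cite{Dorogovtsev2008}. Rigorous results also exist for trees weighted by either age \cite{Angel2025} or depth \cite{Barlow1997,Lichev2026}. Here, we treat age, conduit length, and excluded volume together in the plane. We prove that aging alone selects one conduit and that bounded local effects cannot prevent this outcome. Our main result is that an arbitrarily weak pressure head ends steady single-conduit growth precisely when $\beta<1$. We also determine what happens to the growth as $c\to c^*$.\\

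Our model is a thin-wall version of the automaton in Refs.~\cite{Batista2023,Morris2026}. At step 0, one site of the square lattice, the port, is filled with injected solution. Whenever a site is filled, a wall segment forms on each edge that it shares with an unfilled site. An unfilled site is \emph{outer} if a path of unfilled sites joins it to infinity, and a segment is \emph{exposed} if the site across it is outer. Since enclosed silicate is incompressible, only exposed segments can fail, as in invasion percolation with trapping \cite{Wilkinson1983}.

At step $n\ge1$, one exposed segment is breached and the site across it is filled. We call this site cell $n$, and the cell that formed the segment is its parent. The cells thus form a tree of conduits. The depth $\ell_i$ of cell $i$ is the length of the conduit that joins it to the port. At step $n$, a segment of cell $i$ has age $t=n-i$ and is selected with probability proportional to
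\begin{equation}
g\,w(t)\,e^{-\epsilon\ell_i},\quad
w=e^{-\phi},\quad
\phi(t)=\alpha\,\frac{t^\beta-1}{\beta}.
\label{eq:weight}
\end{equation}
Here $\alpha=k\beta>0$, so that $w$ is the measured law normalized to $w(1)=1$. At $\beta=0$, we set $\phi=\alpha\ln t$.

The factor $e^{-\epsilon\ell_i}$ describes the head. It assumes that the liquid loses pressure in proportion to the length of its path and that the rupture rate depends exponentially on the local load \cite{Bell1978}. The factor $g$ may differ between segments and depend in any way on the history, provided that $1\le g\le\gamma$ for some constant $\gamma$. It can represent curvature, partial depletion, or a strong but finite suppression of the youngest segments. We write $\Lambda=4\gamma$ and $S_\sigma=\sum_{t\ge1}t^\sigma w(t)$.

The analysis rests on three geometric facts. (i) At most four segments have the same age. (ii) The newest cell always has an exposed segment. Its site was the start of an infinite self-avoiding path of unfilled sites, and the next site of that path is still outer. The same property keeps indefinitely growing walks from being trapped \cite{Kremer1985}. (iii) If $n$ cells occupy $r$ rows and $r'$ columns, then $rr'\ge n$, and each row and column ends in two exposed segments. Hence $\max(r,r')\ge\sqrt n$, and at least $4\sqrt n$ segments are exposed.

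The original automaton keeps buried precipitate breachable and moves it to the nearest silicate site. For $\epsilon=0$, we therefore also consider a \emph{displacement variant}. In it, every segment stays breachable until it fails, and the new cell is the outer site closest to that segment. Facts (i) and (ii) remain valid.

We characterize the patterns by three quantities. The first is the greatest depth $H_n$ after step $n$. The second is the density of \emph{necks}, which are cells from which all later cells descend. All necks lie on one line of descent, so at most $H_n$ of the cells $1,\dots,n$ are necks. The third is the number $N_n(x)$ of cells at depth $H_n-2x$ that have a descendant at depth $H_n-x$ or more. It counts separate conduits that are at least $x$ long and come within $x$ of the lead. Unless a probability or an average is given, our statements hold with probability one.

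We first consider aging alone, $\epsilon=0$. Suppose that $S_1<\infty$, which holds for every $\beta>0$, and for $\alpha>2$ at $\beta=0$. We show in Appendix~A that the asymptotic fraction of necks is then at least
\begin{equation}
p=\exp[-\Lambda(S_1-S_0)]>0.
\label{eq:p}
\end{equation}
Consequently, $H_n$ grows linearly and exactly one conduit is infinite. For $\beta>0$, the gaps between necks up to step $n$ are $O[(\ln n)^{1+1/\beta}]$, and $N_n(x)=1$ whenever $x$ exceeds these gaps and $2x\le H_n$.

Because $g$ is arbitrary, no bounded effect of curvature, depletion, or refractoriness can produce permanent coexistence. In the displacement variant, a single infinite line of descent results even if $w$ is set strictly to zero below a cutoff age (Appendix~A). This suggests that the two filaments obtained with such a cutoff in Ref.~\cite{Morris2026} are a transient.

We now turn on the head. For $\beta\ge1$ and $0<\epsilon<\alpha$, the picture is unchanged. Each cell is a neck with a probability bounded away from zero, and the gaps between necks are $O(\ln^2n)$ (Appendix~B). For $\beta<1$, in contrast, the protection $\phi(t)$ of an old wall grows sublinearly with time, while the pressure loss of a steadily extending conduit grows linearly. The old wall must eventually be favored, unless the pattern has buried it. The following argument shows that burial cannot keep up.

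Let $0\le\beta<1$ and $\epsilon>0$. At step $n$, assign the cost $\epsilon\ell_i+\phi(t)$ to each exposed segment, and let $u$ be the lowest cost. The total weight is at least $e^{-u}$. There are at most $4n$ segments, so those with cost above $u+3\ln n$ are selected with total probability at most $\Lambda n^{-2}$. By the Borel--Cantelli lemma, none is selected from some random step $n_0\ge2$ onward. The tail of $n_0$ is bounded independently of $\epsilon$. Since $\phi\ge0$, we obtain for all $n\ge n_0$
\begin{equation}
\ell_n\le\ell_{n-t}+1+\frac{\phi(t)+3\ln n}{\epsilon}
\label{eq:key}
\end{equation}
whenever a segment of age $t$ is exposed at step $n$.

By facts (i) and (iii), some exposed segment has age $t\ge\sqrt n$. Choose any $b>0$ with $\beta\le b<1$. We have $\phi(t)\le\alpha t^b/b$ and $\ln n\le2\ln t\le2t^b/b$, so Eq.~(\ref{eq:key}) gives $\ell_n\le\ell_{n-t}+Kt^b$ with $K=1+(\alpha+6)/(b\epsilon)$. For $\nu=(1+b)/2$, concavity and $t^{1-b}\ge n^{1-\nu}$ yield
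\begin{equation}
n^\nu-(n-t)^\nu\ge\nu\,t\,n^{\nu-1}\ge t^b/2 .
\end{equation}
Induction on $n$, starting from $\ell_n\le n_0$ for $n<n_0$, now proves
\begin{equation}
H_n\le n_0+2\left[1+\frac{\alpha+6}{b\,\epsilon}\right]n^{(1+b)/2}.
\label{eq:H}
\end{equation}
For $\beta>0$, we take $b=\beta$. No conduit then grows linearly, and the density of necks vanishes, however small $\epsilon$ is. For $\beta=0$, the choice $b=1/\ln n$ gives $H_n=O(\sqrt n\,\ln n)$. All cells lie within $H_n$ lattice steps of the port, so $H_n\ge(\sqrt n-1)/2$ in every case. The growth exponent at $\beta=0$ is therefore exactly $1/2$.

Equation~(\ref{eq:key}) also forces the entire outer membrane to keep pace with the leader. Define
\begin{equation}
x_n=\left\lceil1+\frac{\phi(n)+3\ln n}{\epsilon}\right\rceil .
\end{equation}
For large $n$, every cell $i$ that has an exposed segment after step $n$ satisfies
\begin{equation}
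\ell_i\ge H_n-x_n .
\label{eq:band}
\end{equation}
To see this, choose $j\le n$ with $\ell_j=H_n$, so that $j\ge n_0$ for large $n$. If $i<j$, the segment of cell $i$ was exposed at step $j$, and Eq.~(\ref{eq:key}) at that step gives the claim. If $i\ge j$, we apply the same argument to the latest ancestor of $i$ formed before step $j$. One of its segments was breached at step $j$ or later and was thus exposed at step $j$.

Now let $\beta<1/2$, so that $x_n\ll\sqrt n$ and $H_n\ge2x_n$ for large $n$. By fact (iii), cells with exposed segments occur in at least $\sqrt n$ rows (or columns). By Eq.~(\ref{eq:band}), each descends from a cell at depth $H_n-2x_n$ that is counted in $N_n(x_n)$. It lies within $2x_n$ lattice steps of this ancestor, so one ancestor serves at most $4x_n+1$ rows. Hence, for all large $n$,
\begin{equation}
N_n(x_n)\ge\frac{\sqrt n}{4x_n+1}\sim
\begin{cases}
\dfrac{\epsilon}{4k}\,n^{1/2-\beta}, & \beta>0,\\[8pt]
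\dfrac{\epsilon\sqrt n}{4(\alpha+3)\ln n}, & \beta=0.
\end{cases}
\label{eq:N}
\end{equation}
Moreover, only finitely many necks ever form (Appendix~B). Equation~(\ref{eq:N}) covers every value of $\beta$ reported in Ref.~\cite{Morris2026}. The stretching of the exponential is essential, because the simple exponential law of Ref.~\cite{Batista2023} retains a single winner under the same weak head. Table~\ref{tab:regimes} collects these results.

\begin{table}[b]
\caption{Greatest conduit length $H_n$ and number of leading conduits $N_n(x)$ at large area $n$. In the first two rows, $x=n^\theta$ with any $0<\theta<1$. In the last two, $x=x_n$. The second row gives the mean of $H_n$.}
\label{tab:regimes}
\begin{ruledtabular}
\begin{tabular}{llll}
Head & Aging & $H_n$ & $N_n$\\
\hline
$\epsilon=0$ & $\beta>0$ & order $n$ & 1\\
$0<\epsilon<\alpha$ & $\beta\ge1$ & order $n$ & 1\\
$\epsilon>0$ & $\frac12\le\beta<1$ & $\lesssim n^{(1+\beta)/2}$ & not determined\\
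$\epsilon>0$ & $0<\beta<\frac12$ & $\lesssim n^{(1+\beta)/2}$ & $\gtrsim n^{1/2-\beta}$\\
$\epsilon>0$ & $\beta=0$ & $n^{1/2+o(1)}$ & $\gtrsim\sqrt n/\ln n$\\
\end{tabular}
\end{ruledtabular}
\end{table}

A weak head still permits a long initial filament. For $0<\beta<1$, we show in Appendix~B that the pattern grows as one conduit with $H_n$ of order $n$ up to
\begin{equation}
n_*\simeq(k/2\epsilon)^{1/(1-\beta)},
\label{eq:nstar}
\end{equation}
with a probability that tends to one as $\epsilon\to0$. By Eq.~(\ref{eq:H}), this linear growth has ended once $n\gg\epsilon^{-2/(1-\beta)}$.

The head may also explain the breaches near the port that were seen close to $c^*$ and treated as likely artifacts \cite{Morris2026}. After growth for a time $t$ and a pause $t_w$, an exposed wall at the port matches the weight of a tip at depth $\ell$ when $\epsilon\ell=\phi(t+t_w)-\phi(t_w)$. For $t=100$~s, $t_w=90$~s, and $\alpha=2.8$, this barrier falls from about 15 at $\beta=0.4$ to about 2 at $\beta=0$. We offer this estimate as a hypothesis, which could be tested by measuring the pressure along the filaments.

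We finally ask whether $c^*$ is a critical point of the growth itself, and return to $\epsilon=0$. Let $A_j$ be the age of the segment breached at step $j$, and let $\bar A$ be any limit point of $n^{-1}\sum_{j\le n}\langle A_j\rangle$. For $\alpha>1$, Appendix~C gives
\begin{equation}
\frac{S_\sigma}{\Lambda S_0}\le\bar A\le\Lambda S_1 ,
\label{eq:age}
\end{equation}
with $\sigma=1/2$ in the main model and $\sigma=1$ in the displacement variant. In the variant, the two bounds agree up to constants. As $\beta\to0$ at fixed $\alpha$, $\bar A$ stays bounded for $\alpha>2$, whereas for $1<\alpha\le2$
\begin{equation}
\bar A\asymp\beta^{-1/2}
\exp\!\left[\frac{\alpha-2+2\ln(2/\alpha)}{\beta}\right].
\label{eq:crit}
\end{equation}
At $\beta=0$, the variant has only finitely many necks if $\alpha<2$, so the threshold known for unconstrained trees \cite{Dorogovtsev2008} is exact for it as well. In the main model, $\bar A$ stays bounded for $\alpha>2$ and diverges for $1<\alpha\le3/2$.

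These thresholds can be compared with experiment. If one second corresponds to $q$ steps, the measured law has $\alpha=2.8\,q^{-\beta}$ in lattice units. The unknown $q$ drops out as $\beta\to0$, leaving $\alpha=2.8>2$. For this value and $g=1$, the bound $w\le t^{-2.8}$ gives $p\ge\exp\{-4[\zeta(1.8)-\zeta(2.8)]\}>1/13$ for all $\beta\ge0$. The aging law thus loses its time scale at $c^*$, but the neck density does not vanish and the breach age does not diverge. This agrees with the persistence of filaments near $c^*$ \cite{Morris2026}.

Our results have several limitations. They apply to the thin-wall models defined above. The automaton of Ref.~\cite{Morris2026} has an additional contact condition that need not preserve fact (ii), and our proofs do not cover that code. They also assume the form of the head in Eq.~(\ref{eq:weight}) and extend the aging law beyond the measured ages. Equations~(\ref{eq:H}) and (\ref{eq:N}) are asymptotic bounds. We do not claim that their exponents are optimal for $\beta>0$, and they do not predict the number of filaments in a finite experiment.\\

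In conclusion, age-biased failure by itself concentrates growth in one conduit, and the stability of that conduit depends on the tail of the aging law. Exponential aging withstands a weak pressure head, while stretched-exponential aging withstands none. Over the measured range of $\beta$, the head forces a growing number of conduits to share the lead. The measured aging law, combined with viscous pressure loss, is therefore sufficient to remove winner-take-all growth from the model.

\section*{Data and Code Availability}
No experiments or simulations were performed for this work. All experimental values are quoted from Ref.~\cite{Morris2026}.

\appendix

\section{Appendix A: Necks without a Head}

Let $\epsilon=0$ and $S_1<\infty$. In both versions of the model, facts (i) and (ii) imply that segments of age 1 have total weight at least 1, and that segments older than $t$ have total weight at most $T(t)=\Lambda\sum_{u>t}w(u)$. Thus
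\begin{equation}
P(A_j>t\mid\text{past})\le G(t)\equiv\frac{T(t)}{1+T(t)} .
\label{eq:G}
\end{equation}
We use a coupling of the kind developed for processes with long memory by Comets et al.~\cite{Comets2002}. Draw independent uniform numbers $U_j\in(0,1)$. Choose $A_j$ so that $A_j>t$ exactly when $U_j$ is below the left side of Eq.~(\ref{eq:G}), and select among the segments of that age separately. Define $X_j$ by $X_j>t$ exactly when $U_j<G(t)$. The $X_j$ are independent and identically distributed, and $A_j\le X_j$.

Call $s$ \emph{marked} if $X_{s+t}\le t$ for all $t\ge1$. Every later cell then has a parent with index at least $s$, so $s$ is a neck. The probability of being marked is $\prod_{t\ge1}[1+T(t)]^{-1}\ge e^{-\sum_tT(t)}=p$. The ergodic theorem for the sequence $X_j$ gives Eq.~(\ref{eq:p}). Every infinite conduit passes through all necks, so there is exactly one.

To bound the gaps, start a trial at $s$. It fails at the first $t$ with $X_{s+t}>t$, and the next trial starts at $s+t$. Given the earlier trials, each succeeds with probability at least $p$ and fails at time $t$ with probability at most $G(t)$. The probability that $[s,s+mL]$ contains no marked cell is therefore at most
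\begin{equation}
(1-p)^m+m\sum_{t>L}G(t).
\label{eq:gap}
\end{equation}
For $\beta>0$, take $m=\lceil C\ln n\rceil$ and $L=\lceil C(\ln n)^{1/\beta}\rceil$. For a large constant $C$, Eq.~(\ref{eq:gap}) is $O(n^{-3})$. Summing over $s\le n$ and applying the Borel--Cantelli lemma gives the stated gap size.

If $x$ exceeds all gaps, any cell at depth $H_n-x$ or more is a neck or descends from one whose depth is at least $H_n-2x$. Its ancestor at depth $H_n-2x$ lies on the line through the necks, so $N_n(x)=1$.

For the displacement variant, let $m_n(t)$ be the number of segments that are still intact on reaching age $t$ at some step up to $n$. Every edge of a cell receives one segment, and an edge belongs to at most two cells. Cells $0,\dots,n-t$ therefore form at least $2(n-t+1)$ segments. At most $n$ of these have been breached by step $n$, so
\begin{equation}
m_n(t)\ge n-2t .
\label{eq:count}
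\end{equation}

Now set $w(t)=0$ for $t<t_c$ in this variant. We impose the cutoff from step $4t_c$ onward, when the same count guarantees a breachable segment. Fix a later step $s_0$. The $r$ segments then intact divide all subsequent cells and segments into $r$ families. By Eq.~(\ref{eq:count}), the number of intact segments with ages between $t_c$ and $(r+1)t_c$ exceeds $rt_c$ on long-time average. At infinitely many steps, some family thus holds at least $t_c$ of them.

Starting from such a step, the next $t_c$ breaches use these segments with a probability bounded away from zero, because the total weight is at most $\Lambda S_0$. Consider the $v$th step after that, assuming the family has won every step so far. It owns an intact segment of age exactly $t_c$, and all rival segments have age at least $t_c+v$. It therefore wins forever with probability at least
\begin{equation}
\prod_{v\ge1}\left[1+\frac{\Lambda}{w(t_c)}\sum_{t\ge t_c+v}w(t)\right]^{-1}>0 .
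\end{equation}
By L\'evy's zero--one law \cite{Durrett2019}, one family eventually takes every step. Two distinct infinite lines of descent would belong to different families for large $s_0$, so there is only one.

\section{Appendix B: Necks with a Head}

\emph{Stability for $\beta\ge1$.} Here $\phi'\ge\alpha$ on $[1,\infty)$, so $w(a+t)\le e^{-\alpha t}w(a)$. At step $s$, let $Y$ be the sum of $w\,e^{-\epsilon\ell}$ over all exposed segments, and set $\delta=1/(2\Lambda S_0)$. The total weight is at least $Y$. Segments with $e^{-\epsilon\ell}<\delta Y$ have total weight at most $\Lambda S_0\delta Y=Y/2$. With probability at least $1/2$, we thus have $e^{-\epsilon\ell_s}\ge e^{-\epsilon}\delta Y$.

Suppose that this holds and that cells $s+1,\dots,s+t-1$ descend from $s$. At step $s+t$, the newest cell has depth at most $\ell_s+t-1$ and an exposed segment of weight at least $e^{-\epsilon t}\delta Y$. The exposed segments formed before step $s$ have total weight at most $\gamma e^{-\alpha t}Y$. The odds of breaching one of them are at most $\tilde T(t)=(\gamma/\delta)e^{-(\alpha-\epsilon)t}$. For $\epsilon<\alpha$ and any history, cell $s$ is hence a neck with probability at least
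\begin{equation}
\tilde p=\tfrac12\exp\Big[-\sum_{t\ge1}\tilde T(t)\Big]>0 ,
\end{equation}
and $\langle H_n\rangle\ge\tilde pn$. We restart this trial at the step after each failure. The argument behind Eq.~(\ref{eq:gap}), with $m$ and $L$ both of order $\ln n$, gives gaps of size $O(\ln^2n)$.

\emph{Finitely many necks for $\beta<1/2$.} Suppose that a late cell $s$ is a neck. Let $n>s$ be the first step with $H_n>H_s+x_n$, which exists because $H_n\gg x_n$. Then $H_n\le H_s+x_n+1$. By Eq.~(\ref{eq:band}), all cells with exposed segments after step $n$ are deeper than $H_s$. They were formed after step $s$ and so descend from $s$. Fact (ii) and Eq.~(\ref{eq:band}) at step $s$ give $\ell_s\ge H_s-x_n$. All these cells therefore lie within $H_n-\ell_s\le2x_n+1$ lattice steps of cell $s$. Fact (iii) then requires $\sqrt n\le4x_n+3$, which is false if $s$ is large enough.

\emph{The initial filament for $0<\beta<1$.} For small $\epsilon$, let $n_*>1$ solve $\phi(n_*)=2\epsilon(n_*-1)$, which gives Eq.~(\ref{eq:nstar}). By concavity, $\epsilon(t-1)\le\phi(t)/2$ for $1\le t\le n_*$. Construct the $X_j$ of Appendix~A with $w^{1/2}$ in place of $w$ and $e\Lambda$ in place of $\Lambda$. Their law does not depend on $\epsilon$. Count the port as marked. Since $n_*$ is a power of $1/\epsilon$, Eq.~(\ref{eq:gap}) shows that, with probability tending to one, every $i\le n_*$ has a marked cell in $[i-1/\epsilon,\,i]$.

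On this event, we claim that $A_j\le X_j$ for all $j\le n_*$. Assume this for the steps before $j$. Consider a segment of cell $i=j-t$, and take a marked $s\in[i-1/\epsilon,\,i]$. Cells $s+1,\dots,j-1$ descend from $s$, so $\ell_i\ge\ell_s$ and $\ell_{j-1}\le\ell_s+t-1+1/\epsilon$. It follows that
\begin{equation}
\epsilon(\ell_{j-1}-\ell_i)\le1+\phi(t)/2 .
\end{equation}
The weight of this segment, relative to that of a fresh one, is at most $e\gamma\,w(t)^{1/2}$. Equation~(\ref{eq:G}) therefore holds for the realized history, and $A_j\le X_j$. The marked cells, whose density is positive and independent of $\epsilon$, thus act as necks up to step $n_*$.

\section{Appendix C: Mean Age at Failure}

Let $\epsilon=0$ and $\alpha>1$. The total weight lies between 1 and $\Lambda S_0$. The lower limit gives $\langle A_j\rangle\le\Lambda S_1$. The upper limit gives
\begin{equation}
\sum_{j\le n}\langle A_j\rangle\ge\frac1{\Lambda S_0}\sum_{t\ge1}t\,w(t)\,\langle m_n(t)\rangle ,
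\label{eq:lower}
\end{equation}
where $m_n(t)$ counts the segments that are breachable at age $t$ at some step up to $n$. For the displacement variant, Eq.~(\ref{eq:count}) yields Eq.~(\ref{eq:age}) with $\sigma=1$.

For the main model, let $\tau(y)$ be the step at which site $y$ ceases to be outer, or infinity if it never does. Suppose that two neighbors have $\tau(y)<\tau(y')$. Then $y$ was filled at step $\tau(y)$, because an enclosed site cannot adjoin an outer one. Their common edge carries a segment that is exposed at ages $1,\dots,D$, where $D=\tau(y')-\tau(y)$.

For $0\le j\le n-2a$, the set $V_j=\{y:j<\tau(y)\le j+a\}$ has at least $a$ sites. Counting rows and columns, it has at least $4\sqrt a$ boundary edges. Each carries a segment formed by step $n-a$, and a given segment bounds at most $2\min(D,a)$ of these sets. Summing over $j$, we find
\begin{equation}
\sum_{t\le a}m_n(t)\ge2\sqrt a\,(n-2a).
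\end{equation}
Since $t\,w(t)$ decreases, summation by parts and $2(\sqrt t-\sqrt{t-1})\ge t^{-1/2}$ give
\begin{equation}
\sum_{t\le M}t\,w(t)\,m_n(t)\ge(n-2M)\sum_{t\le M}\sqrt t\,w(t).
\end{equation}
Inserting this in Eq.~(\ref{eq:lower}) and letting first $n$ and then $M$ tend to infinity proves Eq.~(\ref{eq:age}) with $\sigma=1/2$.

Because $w\le t^{-\alpha}$, we have $1\le S_0\le\zeta(\alpha)$, and $S_1\le\zeta(\alpha-1)$ for $\alpha>2$. For $\sigma\le1$, the sum $S_\sigma$ differs from the corresponding integral by at most 1. With $\mu=\sigma+1$ and $t=e^{y/\beta}$, this integral is
\begin{equation}
\frac1\beta\int_0^\infty\exp\!\left[\frac{\mu y-\alpha(e^y-1)}{\beta}\right]dy .
\end{equation}
For $\alpha\le\mu$, the numerator in the exponent peaks at $e^y=\mu/\alpha$, with value $B=\alpha-\mu+\mu\ln(\mu/\alpha)$ and second derivative $-\mu$. Laplace's method gives $S_\sigma\asymp\beta^{-1/2}e^{B/\beta}$. The case $\mu=2$ is Eq.~(\ref{eq:crit}), and $\mu=3/2$ gives the divergence in the main model.

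Lastly, consider the displacement variant with $\beta=0$ and $0<\alpha<2$. After step $s$, at least $2s-s=s$ segments formed before that step remain intact. Each has weight at least $(2s)^{-\alpha}$ through step $2s$, and a neck at $s$ requires that none of them fail. The probability of such a neck is at most
\begin{equation}
\exp\!\left[-\frac{s^2(2s)^{-\alpha}}{\Lambda\sum_{t\le2s}t^{-\alpha}}\right].
\end{equation}
This bound is summable over $s$, so the number of necks is finite.

\end{document}
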